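\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[authoryear]{natbib}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Fb}{\overline{\mathbf{F}}}
\newcommand{\Gb}{\overline{\mathbf{G}}}
\newcommand{\Fo}{\overline{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\oP}{o_{\mathbf{P}}}
\newcommand{\OP}{O_{\mathbf{P}}}
\newcommand{\toP}{\overset{\mathbf{P}}{\rightarrow}}
\newcommand{\toD}{\overset{\mathcal{D}}{\rightarrow}}
\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\sbar}{\overline{\sigma}}
\newcommand{\vbar}{\overline{v}}

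\begin{document}

\begin{center}
{\Large\textbf{The tail product-limit process under arbitrary random truncation, with application to tail index estimation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract}\medskip

\noindent The tail product-limit process of randomly right-truncated data is known to admit a Gaussian approximation when both variables are Pareto-like and the truncating one has the heavier tail. Assuming only continuity and identifiability, we approximate the product-limit estimator in the tail by a Poisson integral, and we give a necessary and sufficient condition for a Gaussian approximation of the process. For Pareto-like distributions we cover all pairs of tail indices. The process is Gaussian at the rate $\sqrt{k}$ under weak truncation, where we find all admissible weights, Gaussian at a slower rate when the indices are equal, and stable under strong truncation. The limit law of the associated Hill-type estimator is obtained in each case.

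\section{\textbf{Introduction}}

\noindent Let $\mathbf{X}$ and $\mathbf{Y}$ be independent positive random variables (rv's) with continuous distribution functions (df's) $\bF$ and $\bG$. A bar over a df denotes its tail. Under random right truncation, a copy of $(\mathbf{X},\mathbf{Y})$ is recorded only if $\mathbf{X}\leq\mathbf{Y}$, an event of probability $p$. Given their number $n$, the recorded pairs $(X_i,Y_i)$ are independent and identically distributed (iid). We argue conditionally on $n$ and let $n\to\infty$. Our standing assumption is
\begin{equation}\label{H}
\bG(z)<1\quad\text{whenever}\quad\bF(z)<1 .
\end{equation}
Without it, the upper tail of $\bF$ is never observed. The df $F$ of $X_1$ and the function $C(z):=\bP(X_1\leq z\leq Y_1)$ satisfy
\[
dF=p^{-1}\Gb\,d\bF,\qquad C=p^{-1}\bF\,\Gb,\qquad \Lambda(z):=-\log\bF(z)=\int_z^\infty\frac{dF}{C}.
\]
Let $\rho_i:=\#\{j\leq n:X_j\leq X_i\leq Y_j\}$ be the size of the risk set at $X_i$. Throughout, $\bF_n$ is either of the product-limit estimators
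\[
\prod_{i:X_i>z}\exp(-1/\rho_i)\qquad\text{and}\qquad\prod_{i:X_i>z}(1-1/\rho_i),
\]
associated with \citet{W85} and \citet{LB71} respectively. Let $X_{1:n}\leq\dots\leq X_{n:n}$ be the order statistics and let $Z_n:=X_{n-k:n}$, where the integers $k=k_n$ satisfy
\begin{equation}\label{K}
1<k<n,\qquad k\to\infty,\qquad k/n\to0 .
\end{equation}

The usual model for extremes of truncated data is the Pareto-like one: for some $\gamma_1,\gamma_2>0$ and all $x>0$,
\begin{equation}\label{RV}
\lim_{z\to\infty}\Fb(xz)/\Fb(z)=x^{-1/\gamma_1},\qquad\lim_{z\to\infty}\Gb(xz)/\Gb(z)=x^{-1/\gamma_2}.
\end{equation}
Then $\Fo$ is regularly varying with index $-1/\gamma$, where $\gamma:=\gamma_1\gamma_2/(\gamma_1+\gamma_2)$ \citep{GS15}. In this model \citet{BMN} introduced the tail product-limit process
\[
\mathbf{D}_n(x):=\sqrt{k}\left(\frac{\Fb_n(xZ_n)}{\Fb_n(Z_n)}-x^{-1/\gamma_1}\right),\qquad x>0 .
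\]
Their main theorem approximates $\mathbf{D}_n$ on $[x_0,\infty)$ by a Gaussian process plus a bias term, with the weights $x^{\eta}$, $0<\eta<(1/\gamma_1-1/\gamma_2)/2$. It assumes $\gamma_1<\gamma_2$ and second-order conditions, with negative parameters, on both $\bF$ and $\bG$.

The restriction $\gamma_1<\gamma_2$ has remained in the later work known to us. \citet{HNMB} carried the approximation over to Lynden-Bell's estimator, under an additional growth condition on $k$. \citet{MNB} treated a parametric $\bG$. \citet{WW} proved the asymptotic normality of a Hill-type estimator with a deterministic threshold and no second-order condition on $\bG$, and remarked that the restriction seems unavoidable for normality. It implies the condition $\int d\bF/\Gb<\infty$, under which $\sqrt{n}(\bF_n-\bF)$ has a Gaussian limit \citep{W85,SW08}. Woodroofe showed that this limit may fail to exist when the integral diverges and, as far as we know, the idea that stable laws then appear is also his. Under random censoring, \citet{NGM} get around a similar restriction by modifying the tail process.

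In this paper the process is left as it is, and the restriction is removed together with regular variation itself. Theorem \ref{T1} gives a Poisson approximation under (\ref{H}) and (\ref{K}) alone. Theorem \ref{T2} shows that the Gaussian approximation holds if and only if the mass of $\bF$ beyond the typical sample maximum is negligible with respect to an explicit standard deviation. Theorem \ref{T3} then settles the model (\ref{RV}) for all $\gamma_1,\gamma_2>0$. When both tails are asymptotic to powers, the outcome for the process and for the Hill-type estimator of \citet{BMN} is as follows, with $\theta:=\gamma_1/(\gamma_1+\gamma_2)$.
\[
\begin{array}{c|ccc}
 & \text{rate of the process} & \text{rate of the estimator} & \text{limit law}\\ \hline
\gamma_1<\gamma_2 & \sqrt{k} & \sqrt{k} & \text{Gaussian}\\
\gamma_1=\gamma_2 & \sqrt{k/\log k} & \sqrt{k/\log^3k} & \text{Gaussian}\\
\gamma_1>\gamma_2 & k^{1-\theta} & k^{1-\theta}/\log k & \text{stable with index }1/\theta
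\end{array}
\]
In the first row, which is the known one, we weaken the assumptions and replace the power weights by the exact class of admissible weights.

The proofs compare $\Fb_n$ with an inverse probability weighted sum, as \citet{WW} did for $\gamma_1<\gamma_2$. We show that this comparison is valid for all $\bF$ and $\bG$, uniformly in the tail. The weighted sum is a sum of extreme values. For such sums, the three regimes and criteria for normality are due to \citet{CM86} and \citet{CHM91}. These papers guided our statements, although our proofs do not use them.

Section \ref{S2} contains the main results and Section \ref{S3} their application to the tail index. The proofs are in Section \ref{S4}, and three auxiliary lemmas are in the Appendix.

\section{\textbf{Main results}}\label{S2}

\noindent For a df $K$, put $\mathbb{U}_K(t):=K^{\leftarrow}(1-1/t)$. For $0<t<n$, define
\[
a_t:=\mathbb{U}_F(n/t),\qquad g_n(t):=\frac{p}{n\Gb(a_t)} .
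\]
The function $g_n$ is positive and nonincreasing, and (\ref{H}) gives
\begin{equation}\label{mass}
\Fb(z)=\int_0^{n\Fo(z)}g_n(t)\,dt .
\end{equation}
Put $\sigma_n^2(y):=\int_1^{y\vee1}g_n^2(t)\,dt$ and
\[
\mu_n:=\int_0^1g_n(t)\,dt=\Fb(a_1),\qquad\sigma_n^2:=\sigma_n^2(k)=\frac{p}{n}\int_{a_k}^{a_1}\frac{d\bF}{\Gb},\qquad b_n:=\mu_n+\sigma_n .
\]
To separate the random error from the bias, we write $\Delta_n:=\Fb_n-\Fb$ and
\[
R_n(x):=\frac{\Fb(xZ_n)}{\Fb(Z_n)},\qquad\bQ_n(x):=\frac{\Fb_n(xZ_n)}{\Fb_n(Z_n)}-R_n(x),\qquad y_n(x):=n\Fo(xZ_n).
\]
Thus $\mathbf{D}_n(x)=\sqrt{k}\{\bQ_n(x)+R_n(x)-x^{-1/\gamma_1}\}$, but $\bQ_n$ makes sense without (\ref{RV}).

The Poisson and Wiener processes below are standard and are defined on an extension of the probability space. For a Poisson process $\Pi_n$ we set $\tPi_n(t):=\Pi_n(t)-t$ and
\[
P_n(y):=\int_0^yg_n(t)\,d\tPi_n(t),
\]
where the endpoint $y$ is excluded from the domain of integration.

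\begin{theorem}\label{T1}
Assume (\ref{H}) and (\ref{K}). There are Poisson processes $\Pi_n$ with the following properties.

\noindent(i) We have
\[
\sup_{x\geq1}|\Delta_n(xZ_n)-P_n(y_n(x))|=\oP(b_n).
\]
The sequence $\Delta_n(Z_n)/b_n$ is tight, and none of its subsequences tends to zero in probability.

\noindent(ii) We have $\Fb_n(Z_n)/\Fb(Z_n)\toP1$ if and only if $\mu_n=o(\Fb(a_k))$. In that case
\[
\sup_{x\geq1}\left|\Fb(a_k)\bQ_n(x)-P_n(y_n(x))+R_n(x)P_n(k)\right|=\oP(b_n).
\]
\end{theorem}

\begin{theorem}\label{T2}
Assume (\ref{H}) and (\ref{K}), and put $v_n(x):=\sigma_n^2(y_n(x))/\sigma_n^2$. The following statements are equivalent.

\noindent(a) $\mu_n/\sigma_n\to0$.

\noindent(b) There are Wiener processes $B_n$ such that
\[
\sup_{x\geq1}\left|\frac{\Fb(a_k)}{\sigma_n}\bQ_n(x)-B_n(v_n(x))+R_n(x)B_n(1)\right|\toP0 .
\]
(c) There are constants $c_n>0$ such that $c_n\Delta_n(Z_n)\toD\mathcal{N}(0,1)$.

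\noindent When they hold, one may take $c_n=1/\sigma_n$, and $\widehat{\sigma}_n^2:=\sum_{i:X_i>Z_n}\rho_i^{-2}$ satisfies $\widehat{\sigma}_n/\sigma_n\toP1$.
\end{theorem}

\begin{remark}
Condition (a) holds for every sequence (\ref{K}) if $\Fb/\Gb$ is nonincreasing near the right endpoint of $\bF$, whatever the type of the tails. Indeed, let $H(y):=\int_0^yg_n$. The derivative of $H^2$ is $(2p/n)\Fb(a_y)/\Gb(a_y)$, so $H^2$ is convex on $[0,k]$ for large $n$. For $1\leq y\leq k$ this gives $g_n(y)\geq H(y)/(2y)$ and $H^2(y)\geq y\mu_n^2$. Hence $\sigma_n^2\geq\mu_n^2(\log k)/4$. This includes the case $\bG=\bF$, where $\int d\bF/\Gb=\infty$.
\end{remark}

We turn to the model (\ref{RV}). Some constants simplify under the stronger condition
\begin{equation}\label{EP}
\Fb(z)\sim d_1z^{-1/\gamma_1},\qquad\Gb(z)\sim d_2z^{-1/\gamma_2},\qquad d_1,d_2>0,
\end{equation}
which follows from the second-order conditions of \citet{BMN} (see their Appendix). A \emph{weight} is a positive, continuous, nondecreasing function $q$ on $(0,\infty)$. The Chibisov--O'Reilly condition on $q$ is
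\begin{equation}\label{CO}
\int_0^1v^{-1}\exp\{-\lambda q^2(v)/v\}\,dv<\infty\quad\text{for all }\lambda>0 .
\end{equation}
For a Wiener process $B$, it is equivalent to $B(v)/q(v)\to0$ almost surely as $v\downarrow0$ \citep{CCHM}. In particular it implies $\sqrt{v}/q(v)\to0$.

\begin{theorem}\label{T3}
Assume (\ref{K}) and (\ref{RV}), and fix $x_0>0$. Condition (a) holds if and only if $\gamma_1\leq\gamma_2$. Moreover, the following approximations hold.

\noindent(i) Let $\gamma_1<\gamma_2$ and $r_n:=\sqrt{k}$. Put
\[
\kappa:=\frac1{\gamma_1}-\frac1{\gamma_2},\quad c:=\frac{\gamma_2}{\sqrt{\gamma_2^2-\gamma_1^2}},\quad V(z):=\int_z^\infty\frac{d\bF}{\Gb},\quad\vbar_n(x):=\frac{V(xZ_n)}{V(a_k)} .
\]
There are Wiener processes $B_n$ such that, for every weight satisfying (\ref{CO}),
\begin{equation}\label{I1}
\sup_{x\geq x_0}\frac{\left|\sqrt{k}\,\bQ_n(x)-c\{B_n(\vbar_n(x))-R_n(x)B_n(1)\}\right|}{q(\vbar_n(x))}\toP0 .
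\end{equation}
With $\Gamma_n(x):=c\{B_n(x^{-\kappa})-x^{-1/\gamma_1}B_n(1)\}$, we also have
\begin{equation}\label{I2}
\sup_{x\geq x_0}\frac{\left|\sqrt{k}\,\bQ_n(x)-\Gamma_n(x)\right|}{q(x^{-\kappa})}\toP0
\end{equation}
for $q(v)=v^\beta$, $0\leq\beta<1/2$, and, under (\ref{EP}), for every weight satisfying (\ref{CO}). If a weight violates (\ref{CO}), then (\ref{I1}) and (\ref{I2}) fail for every choice of Wiener processes.

\noindent(ii) Let $\gamma_1=\gamma_2$ and $r_n:=\Fb(a_k)/\sigma_n$. There are Wiener processes $B_n$ such that
\[
\sup_{x\geq x_0}\left|r_n\bQ_n(x)-B_n(v_n(x))+x^{-1/\gamma_1}B_n(1)\right|\toP0,
\]
and $v_n\toP1$ uniformly on compact subsets of $(0,\infty)$. We have $r_n=k^{1/2+o(1)}$ and $r_n=o(\sqrt{k})$. Under (\ref{EP}), $r_n\sim2\sqrt{k/\log k}$.

\noindent(iii) Let $\gamma_1>\gamma_2$ and $r_n:=\Fb(a_k)/\mu_n$. Put $S_n(y):=(1-\theta)\int_0^yt^{-\theta}d\tPi_n(t)$ for $0\leq y\leq\infty$. Then
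\[
\sup_{x\geq x_0}\left|r_n\bQ_n(x)-S_n(y_n(x))+x^{-1/\gamma_1}S_n(\infty)\right|\toP0,
\]
and $S_n(y_n(x))-S_n(\infty)\toP0$ uniformly on compact subsets of $(0,\infty)$. The rv $S_n(\infty)$ is distributed as a centered stable rv $S$ with index $\alpha:=1/\theta\in(1,2)$, given by
\begin{equation}\label{stable}
\log\bE e^{-sS}=\frac{\Gamma(2-\alpha)}{\alpha-1}\{(1-\theta)s\}^{\alpha},\qquad s>0 .
\end{equation}
We have $r_n=k^{1-\theta+o(1)}$. Under (\ref{EP}), $r_n\sim k^{1-\theta}$.
\end{theorem}

To return to $\mathbf{D}_n$, a second-order condition is needed on $\bF$ only. Suppose that, for all $x>0$,
\begin{equation}\label{SO}
\lim_{t\to\infty}\frac{\mathbb{U}_{\bF}(tx)/\mathbb{U}_{\bF}(t)-x^{\gamma_1}}{\mathbf{A}(t)}=x^{\gamma_1}\frac{x^{\tau_1}-1}{\tau_1},
\end{equation}
where $\tau_1\leq0$, the function $\mathbf{A}$ tends to zero with constant sign, and $|\mathbf{A}|$ is regularly varying with index $\tau_1$. Expressions with $\tau_1=0$ are read as limits. Put $\mathbf{A}_n:=\mathbf{A}(1/\Fb(a_k))$.

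\begin{corollary}\label{C1}
Assume (\ref{K}), (\ref{RV}), (\ref{SO}) and $r_n\mathbf{A}_n=O(1)$. Then the approximations of Theorem \ref{T3} remain valid with $\bQ_n(x)$ replaced by
\[
k^{-1/2}\mathbf{D}_n(x)-\mathbf{A}_n\,x^{-1/\gamma_1}\frac{x^{\tau_1/\gamma_1}-1}{\gamma_1\tau_1}.
\]
\end{corollary}

\begin{remark}
By integration by parts, the limit process of \citet{BMN} equals $\zeta(x^{-1/\gamma})-x^{-1/\gamma_1}\zeta(1)$, where $\zeta(s):=(1-\theta)\int_0^su^{-\theta}d\mathbf{W}(u)$ and $\mathbf{W}$ is a Wiener process. Since $\zeta(s)=cB(s^{1-2\theta})$ for another Wiener process $B$, this is our $\Gamma_n$. Only the joint law for each $n$ matters, so one may keep $B_n=B$ fixed and draw the $n$-th sample conditionally on it. Their main theorem is therefore contained in Corollary \ref{C1}, as the case $q(v)=v^\beta$ of (\ref{I2}).
\end{remark}

\begin{remark}
When $\gamma_1\geq\gamma_2$, the process $r_n\bQ_n(x)$ converges in distribution, locally uniformly, to $1-x^{-1/\gamma_1}$ times a single normal or stable rv. If also $\sqrt{k}\mathbf{A}_n=O(1)$, then $|\mathbf{D}_n(x)|\toP\infty$ for every $x\neq1$. So $\gamma_1<\gamma_2$ is necessary for the rate $\sqrt{k}$, but not for normality. The limit does not vanish at infinity, whereas $\bQ_n$ does. This is why the uniform approximations in (ii) and (iii) need the time changes $v_n$ and $y_n$.
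\end{remark}

\section{\textbf{Tail index estimation}}\label{S3}

\noindent The Hill-type estimator of \citet{BMN}, and its Lynden-Bell version \citep{WW,HNMB}, are
\[
\widehat{\gamma}_1:=\left(\sum_{i:X_i>Z_n}\frac{\bF_n(X_i)}{\rho_i}\right)^{-1}\sum_{i:X_i>Z_n}\frac{\bF_n(X_i)}{\rho_i}\log\frac{X_i}{Z_n}.
\]
The natural centering is $\gamma_{1,n}:=\int_1^\infty x^{-1}R_n(x)\,dx$.

\begin{theorem}\label{T4}
Assume (\ref{K}) and (\ref{RV}). Then $\widehat{\gamma}_1\toP\gamma_1$ for all $\gamma_1,\gamma_2>0$, and the following limits hold.

\noindent(i) If $\gamma_1<\gamma_2$ and $\varrho:=\gamma_1/\gamma_2$, then
\[
\sqrt{k}\,(\widehat{\gamma}_1-\gamma_{1,n})\toD\mathcal{N}\left(0,\frac{\gamma_1^2(1+\varrho^2)}{(1+\varrho)(1-\varrho)^3}\right).
\]
(ii) If $\gamma_1=\gamma_2$ and $s_n^2:=\gamma^2\int_1^kg_n^2(t)\log^2(k/t)\,dt$, then
\[
\frac{\Fb(a_k)}{s_n}(\widehat{\gamma}_1-\gamma_{1,n})\toD\mathcal{N}(0,1).
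\]
Under (\ref{EP}), this reads $\sqrt{k/\log^3k}\,(\widehat{\gamma}_1-\gamma_{1,n})\toD\mathcal{N}(0,\gamma_1^2/48)$.

\noindent(iii) If $\gamma_1>\gamma_2$, then, with $r_n$ and $S$ as in Theorem \ref{T3}(iii),
\[
\frac{r_n}{\gamma\log k}(\widehat{\gamma}_1-\gamma_{1,n})\toD S .
\]
Under (\ref{SO}), we have in all three cases $\gamma_{1,n}-\gamma_1=(1+\oP(1))\mathbf{A}_n/(1-\tau_1)$.
\end{theorem}

\noindent The variance in (i) is the one found by \citet{BMN}.

\section{\textbf{Proofs}}\label{S4}

\noindent We write $K_n$ for nonnegative rv's that are $\OP(1)$, may change from line to line, and do not depend on $x$, $y$, $z$ or $A$. Inequalities between rv's are meant on events whose probability tends to one. For a function $h$, put
\[
\|h\|_y:=\int_0^{y\wedge1}|h|+\left(\int_1^{y\vee1}h^2\right)^{1/2}.
\]
Then $b_n=\|g_n\|_k$. Put also $P_n^*(y):=\sup_{s\leq y}|P_n(s)|$.

\subsection{A uniform expansion}

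The rv's $T_i:=n\Fo(X_i)$ are uniform on $(0,n)$. Almost surely, $X_i=a_{T_i}$, and $X_i>z$ if and only if $T_i<n\Fo(z)$, for all $z$. Extend the sample to an infinite iid sequence, and let $\nu_n$ be an independent Poisson rv with mean $n$. The points $T_1,\dots,T_{\nu_n}$ form a Poisson process on $(0,n)$. We complete it independently to a Poisson process $\Pi_n$ on $(0,\infty)$. Unless stated otherwise, sums over $i$ refer to the original sample $i\leq n$.

Daniels' identity \citep[Chapter 9]{ShW} states that the empirical df $E$ of a uniform sample on $(0,1)$ satisfies $\bP(\sup_uE(u)/u\geq\lambda)=1/\lambda$ for $\lambda\geq1$. Hence $\#\{i\leq n:T_i\leq t\}\leq K_nt$ for all $t$. For the same reason, the counting function of the $|\nu_n-n|=\OP(\sqrt{n})$ added or deleted points is at most $K_nn^{-1/2}t$. Define
\[
\widetilde{\Delta}_n(z):=\sum_{X_i>z}g_n(T_i)-\Fb(z).
\]
Lemma \ref{L2} and (\ref{mass}) give, for all $z$ and $y=n\Fo(z)$,
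\begin{equation}\label{pois}
\sum_{X_i>z}g_n(T_i)\leq K_n\Fb(z),\qquad|\widetilde{\Delta}_n(z)-P_n(y)|\leq K_nn^{-1/2}\Fb(z).
\end{equation}

\begin{proposition}\label{P1}
Assume (\ref{H}) and let $1\leq m=m_n=o(n)$. There are rv's $\delta_i=\delta_{i,n}\geq0$ with $\sum_{T_i<m}\delta_i^2\toP0$ such that, for all $z$ with $y:=n\Fo(z)\leq m$,
\begin{equation}\label{exp1}
|\Delta_n(z)-P_n(y)|\leq\sum_{T_i<y}\delta_ig_n(T_i)+K_n\Fb(z)\{n^{-1/2}+P_n^*(y)\}.
\end{equation}
Consequently, uniformly in these $z$,
\begin{equation}\label{exp2}
|\Delta_n(z)-P_n(y)|\leq\oP(1)\{\|g_n\|_y+P_n^*(y)\}.
\end{equation}
Both bounds remain true if $\Fb_n(z)$ is replaced by $\sum_{X_i>z}\bF_n(X_i)/\rho_i$.
\end{proposition}

\begin{proof}
The range under consideration is $z\geq a_m$. By (\ref{H}) we have $\Fb(a_m)\to0$, so we may assume $\bF(a_m)\geq1/2$. Write $\bF_n=e^{-\Lambda_n}$ with $\Lambda_n(z)=\sum_{X_i>z}\lambda_i$, where $\lambda_i$ is $1/\rho_i$ or $-\log(1-1/\rho_i)$. Define $\varepsilon_i$ by
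\begin{equation}\label{eps}
\lambda_i=\frac{1+\varepsilon_i}{nC(X_i)}=(1+\varepsilon_i)\frac{g_n(T_i)}{\bF(X_i)} .
\end{equation}
Lemma \ref{L1} and Markov's inequality show that
\[
\sum_{X_i>a_m}\frac1{\rho_i}\toP0,\qquad\sum_{X_i>a_m}\left(\frac{nC(X_i)}{\rho_i}-1\right)^2\toP0 .
\]
Since $1\leq\rho_i\lambda_i\leq1+1/\rho_i$ when $\rho_i\geq2$, it follows that $\sum_{X_i>a_m}\varepsilon_i^2\toP0$ for both estimators. In particular we may assume $|\varepsilon_i|\leq1$ for these $i$.

Put $e_n(z):=2\sum_{X_i>z}|\varepsilon_i|g_n(T_i)$ and $M_n(z):=\sup_{s\geq z}|\widetilde{\Delta}_n(s)|$. Integration by parts gives
\[
\sum_{X_i>z}\frac{g_n(T_i)}{\bF(X_i)}-\Lambda(z)=\frac{\widetilde{\Delta}_n(z)}{\bF(z)}+\int_z^\infty\widetilde{\Delta}_n\,d(1/\bF).
\]
As $1/\bF(z)-1\leq2\Fb(z)$, we obtain, at every $z\geq a_m$,
\[
|\Lambda_n-\Lambda-\widetilde{\Delta}_n|\leq e_n+4\Fb M_n,\qquad|\Lambda_n-\Lambda|\leq e_n+3M_n .
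\]
By (\ref{pois}) and (\ref{eps}), $\max(\Lambda_n,\Lambda)\leq K_n\Fb$. The mean value theorem, applied to $\Delta_n=e^{-\Lambda}-e^{-\Lambda_n}$, therefore yields
\[
|\Delta_n-(\Lambda_n-\Lambda)|\leq\min(1,K_n\Fb)\,|\Lambda_n-\Lambda|\leq e_n+3K_n\Fb M_n .
\]
Thus $|\Delta_n-\widetilde{\Delta}_n|\leq2e_n+K_n\Fb M_n$. By (\ref{pois}), $M_n(z)\leq P_n^*(y)+K_nn^{-1/2}$, and (\ref{exp1}) follows with $\delta_i=4|\varepsilon_i|$.

The Cauchy--Schwarz inequality and Lemma \ref{L2} bound the sum in (\ref{exp1}) by $\oP(1)\|g_n\|_y$. Also, by (\ref{mass}),
\begin{equation}\label{CS}
\Fb(z)\leq\sqrt{y\vee1}\,\|g_n\|_y .
\end{equation}
Since $m/n\to0$ and $\Fb(a_m)\to0$, this proves (\ref{exp2}). Finally, the jump of $\bF_n$ at $X_i$ differs from $\bF_n(X_i)/\rho_i$ by at most $\rho_i^{-2}\leq4\rho_i^{-1}g_n(T_i)$. For the last assertion it is thus enough to add $4/\rho_i$ to $\delta_i$.
\end{proof}

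\subsection{Proof of Theorem \ref{T1}}

Fix $M\geq2$. For $k\geq4$, monotonicity gives $\sigma_n^2\geq(k/4)g_n^2(k/2)$, whence
\begin{equation}\label{var}
|\sigma_n^2(\lambda k)-\sigma_n^2|\leq4|\lambda-1|\sigma_n^2,\qquad1/2\leq\lambda\leq M .
\end{equation}
Therefore $\|g_n\|_{Mk}=O(b_n)$. Lemma \ref{L3}(i) and (\ref{exp2}) now give
\begin{equation}\label{unif}
P_n^*(Mk)=\OP(b_n),\qquad\sup_{z:\,n\Fo(z)\leq Mk}|\Delta_n(z)-P_n(n\Fo(z))|=\oP(b_n).
\end{equation}
The rv $y_n(1)$ is the $(k+1)$-th smallest of the $T_i$, so $y_n(1)/k\toP1$. By Doob's inequality and (\ref{var}), the mean of $\sup_{|y-k|\leq\delta k}|P_n(y)-P_n(k)|$ is $O(\sqrt{\delta}\,\sigma_n)$, uniformly in $\delta\leq1/2$. Moreover, $y\mapsto\int_0^yg_n$ is increasing and concave. Hence
\begin{equation}\label{thr}
\Delta_n(Z_n)=P_n(k)+\oP(b_n),\qquad\Fb(Z_n)/\Fb(a_k)\toP1 .
\end{equation}
Part (i) follows from (\ref{unif}), (\ref{thr}) and Lemma \ref{L3} applied to $g_n/b_n$.

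By (i) and (\ref{thr}), $\Fb_n(Z_n)/\Fb(Z_n)\toP1$ if and only if $b_n=o(\Fb(a_k))$. This is equivalent to $\mu_n=o(\Fb(a_k))$, because
\begin{equation}\label{sm}
\sigma_n^2\leq g_n(1)\int_1^kg_n\leq\mu_n\Fb(a_k).
\end{equation}
The approximation in (ii) follows from (\ref{unif}), (\ref{thr}) and the identity
\begin{equation}\label{id}
\bQ_n(x)=\frac{\Delta_n(xZ_n)-R_n(x)\Delta_n(Z_n)}{\Fb_n(Z_n)} .
\end{equation}
\hfill$\square$

\subsection{Proof of Theorem \ref{T2}}

By the theorem of \citet{KMT}, a Poisson process $\Pi$ and a Wiener process $W$ can be coupled so that $\sup_{t\geq1}|\Pi(t)-t-W(t)|/\log(et)$ is almost surely finite \citep[see][Corollary 7.5.5]{EK}. Choose $W_n$ so that $(\Pi_n,W_n)$ has this joint law. Integrating by parts, and then splitting the integral at $A$, we get for all $A\geq1$ and $1\leq y<n$
\begin{equation}\label{kmt}
\begin{aligned}
\left|\int_1^yg_n\,d(\tPi_n-W_n)\right|&\leq K_n\left\{2g_n(1)+\int_1^y\frac{g_n(t)}{t}dt\right\}\\
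&\leq K_n\left\{(2+\log A)g_n(1)+A^{-1/2}\sigma_n(y)\right\}.
\end{aligned}
\end{equation}

\emph{(a) implies (b) and (c).} Define the Wiener process $B_n$ by the deterministic time change
\[
B_n(\sigma_n^2(y)/\sigma_n^2)=\sigma_n^{-1}\int_1^{y\vee1}g_n\,dW_n,
\]
and extend it independently beyond this range. We have $g_n(1)\leq\mu_n=o(\sigma_n)$ and $P_n^*(1)=\OP(\mu_n)$. Letting $n\to\infty$ and then $A\to\infty$ in (\ref{kmt}), we obtain
\begin{equation}\label{gauss}
\sup_{y\leq Mk}\left|P_n(y)/\sigma_n-B_n(\sigma_n^2(y)/\sigma_n^2)\right|\toP0 .
\end{equation}
By (\ref{sm}), $\mu_n/\Fb(a_k)\leq\mu_n^2/\sigma_n^2\to0$. So Theorem \ref{T1}(ii) gives (b), and (\ref{thr}) gives (c) with $c_n=1/\sigma_n$.

\emph{(c) implies (a).} Consider a subsequence along which $c_nb_n\to\ell\in[0,\infty]$. Tightness of $\Delta_n(Z_n)/b_n$ excludes $\ell=0$. By (\ref{thr}), $P_n(k)/b_n\toD\mathcal{N}(0,\ell^{-2})$ along the subsequence, the limit being zero if $\ell=\infty$. Lemma \ref{L3}(ii) gives $\mu_n/b_n\to0$ along it. Every subsequence contains one of this kind, so (a) holds.

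\emph{(b) implies (a).} Put $r:=\Fb(a_k)/\sigma_n$. The event $\{X_{n:n}\leq a_1\}$ has probability $(1-1/n)^n\to e^{-1}$. On this event take $x=a_1/Z_n\geq1$. Then $v_n(x)=0$ and $\bQ_n(x)=-R_n(x)=-\mu_n/\Fb(Z_n)$, so the supremum in (b) is at least
\[
\frac{\mu_n}{\sigma_n}\cdot\frac{\Fb(a_k)}{\Fb(Z_n)}\cdot\left|1-\frac{B_n(1)}{r}\right| .
\]
With $\phi$ the standard normal density, $\bP(|B_n(1)-r|\leq r/4)\leq(r/2)\phi(3r/4)<1/4$. Hence the supremum is at least $\mu_n/(8\sigma_n)$ with probability at least $e^{-1}-1/4-o(1)$. This forces (a).

\emph{Consistency of $\widehat{\sigma}_n$.} By (\ref{eps}), $\widehat{\sigma}_n^2=(1+\oP(1))\sum_{T_i<y_n(1)}g_n^2(T_i)$. The terms with $T_i<1$ contribute $\OP(\mu_n^2)$, by Lemma \ref{L2}. For fixed $\lambda\in[1/2,2]$, the sum over $1\leq T_i<\lambda k$ has mean $\sigma_n^2(\lambda k)$ and variance at most $\mu_n^2\sigma_n^2(2k)=o(\sigma_n^4)$. We conclude from (\ref{var}) and $y_n(1)/k\toP1$. \hfill$\square$

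\subsection{Proof of Theorem \ref{T3}}

We use Karamata's theorem and Potter's bounds \citep[Appendix B]{dHF}. We have $ng_n(t)=w(t/n)$, where $w(u):=p/\Gb(\mathbb{U}_F(1/u))$ is regularly varying at zero with index $-\gamma/\gamma_2=-\theta$. Thus, for fixed $M$ and $\epsilon>0$, and for large $n$,
\begin{equation}\label{pot}
\left|\log\frac{g_n(t)}{g_n(s)}+\theta\log\frac ts\right|\leq\epsilon\left(1+\left|\log\frac ts\right|\right),\qquad0<s,t\leq Mk .
\end{equation}
Under (\ref{EP}), $g_n(t)\sim g_n(k)(k/t)^\theta$ uniformly in this range. Karamata's theorem gives
\begin{equation}\label{kar}
\Fb(a_k)\sim\frac{kg_n(k)}{1-\theta},\qquad\mu_n\sim\frac{g_n(1)}{1-\theta}.
\end{equation}
Hence $\Fb(a_k)/\mu_n=k^{1-\theta+o(1)}\to\infty$, and Theorem \ref{T1}(ii) yields $\Fb_n(Z_n)/\Fb(a_k)\toP1$.

Next, $Z_n/a_k\toP1$. Uniformly on $x\geq x_0$, we have $y_n(x)/k\toP x^{-1/\gamma}$ and $R_n(x)\toP x^{-1/\gamma_1}$. Fix $M>\max(2,x_0^{-1/\gamma})$, so that $y_n(x)\leq Mk$ for all $x\geq x_0$. Then (\ref{unif}), (\ref{thr}) and (\ref{id}) give
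\begin{equation}\label{rvp}
\sup_{x\geq x_0}\left|\Fb(a_k)\bQ_n(x)-P_n(y_n(x))+x^{-1/\gamma_1}P_n(k)\right|=\oP(b_n).
\end{equation}

\smallskip\noindent\emph{Proof of (i).} Here $\theta<1/2$. Put $\sbar_n^2(y):=\int_0^yg_n^2$, $\sbar_n:=\sbar_n(k)$ and $u_n(y):=\sbar_n^2(y)/\sbar_n^2$. Since $V(z)=p^{-1}\int_0^{\Fo(z)}w^2$, the function $V$ is regularly varying with index $-(1-2\theta)/\gamma=-\kappa$, and $\vbar_n(x)=u_n(y_n(x))$. By Karamata's theorem, $\sbar_n^2\sim kg_n^2(k)/(1-2\theta)$, the sequence $u_n(Mk)$ is bounded, and $u_n(1)\to0$. As $\mu_n\leq\sbar_n(1)$, condition (a) holds. Moreover,
\begin{equation}\label{const}
\sqrt{k}\,\sbar_n/\Fb_n(Z_n)\toP(1-\theta)/\sqrt{1-2\theta}=c .
\end{equation}

Define the Wiener process $B_n$ by $\sbar_nB_n(u_n(y))=\int_0^yg_n\,dW_n$. Let $q$ satisfy (\ref{CO}), and put $\omega_n(y):=\sbar_nq(u_n(y))$, a nondecreasing function of $y$. The ratio
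\[
\sbar_n(y)/\omega_n(y)=\sqrt{u_n(y)}/q(u_n(y))
\]
is bounded on $(0,Mk]$, uniformly in $n$, and it tends to zero uniformly on $(0,1]$.

Let $y\leq1$. Since $\sup_t\Pi_n(t)/t=\OP(1)$, Lemma \ref{L2} gives $|P_n(y)|\leq K_n\int_0^yg_n\leq K_n\sbar_n(y)$. By (\ref{CO}), $\sup_{v\leq u_n(1)}|B_n(v)|/q(v)\toP0$. So both $P_n(y)$ and $\sbar_nB_n(u_n(y))$ are $\oP(1)\omega_n(y)$, uniformly on $(0,1]$.

For $1<y\leq Mk$, we add the bound (\ref{kmt}) to the estimate at $y=1$. We use $g_n(1)\leq\sbar_n(1)=o(\omega_n(1))$ and $\sigma_n(y)\leq\sbar_n(y)$, and let $A\to\infty$ after $n\to\infty$. This gives
\[
\sup_{0<y\leq Mk}|P_n(y)-\sbar_nB_n(u_n(y))|/\omega_n(y)\toP0 .
\]
The supremum of $|B_n(v)|/q(v)$ over a bounded interval is $\OP(1)$. Therefore $P_n^*(y)\leq K_n\omega_n(y)$ on $(0,Mk]$. Since also $\|g_n\|_y\leq2\sbar_n(y)$, the bound (\ref{exp2}) yields
\begin{equation}\label{wd}
\sup_{x\geq x_0}|\Delta_n(xZ_n)/\sbar_n-B_n(\vbar_n(x))|/q(\vbar_n(x))\toP0 .
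\end{equation}
In particular $\Delta_n(Z_n)/\sbar_n=B_n(1)+\oP(1)$. By Potter's bounds, for every $\epsilon>0$ and all $x\geq x_0$,
\begin{equation}\label{size}
R_n(x)\leq K_nx^{-1/\gamma_1+\epsilon},\qquad\frac1{q(\vbar_n(x))}+\frac1{q(x^{-\kappa})}\leq K_nx^{\kappa/2+\epsilon}.
\end{equation}
As $\kappa/2<1/\gamma_1$, the ratio $R_n(x)/q(\vbar_n(x))$ is uniformly $\OP(1)$. Now (\ref{I1}) follows from (\ref{id}), (\ref{const}) and (\ref{wd}).

In both cases of (\ref{I2}) there is a weight $\widetilde{q}$ satisfying (\ref{CO}) such that
\[
\widetilde{q}(\vbar_n(x))\leq K_nq(x^{-\kappa}),\qquad x\geq x_0 .
\]
For $q(v)=v^\beta$, take $\widetilde{q}(v)=v^{\beta'}$ with $\beta<\beta'<1/2$ and use Potter's bounds for $V$. Under (\ref{EP}), we have $\vbar_n(x)\leq2x^{-\kappa}$ and take $\widetilde{q}(v)=q(v/2)$. By (\ref{I1}) for $\widetilde{q}$, it remains to show that
\[
\frac{|B_n(\vbar_n(x))-B_n(x^{-\kappa})|+|R_n(x)-x^{-1/\gamma_1}|}{q(x^{-\kappa})}
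\]
tends to zero in probability, uniformly on $x\geq x_0$. On $[x_0,L]$ this follows from the uniform continuity of $B_n$ and from $\vbar_n(x)\toP x^{-\kappa}$. On $[L,\infty)$ the expression is at most
\[
K_n\sup_{v\leq\vbar_n(L)}\frac{|B_n(v)|}{\widetilde{q}(v)}+\sup_{v\leq L^{-\kappa}}\frac{|B_n(v)|}{q(v)}+K_nL^{\kappa/2-1/\gamma_1+2\epsilon},
\]
which tends to zero in probability as $n\to\infty$ and then $L\to\infty$. This proves (\ref{I2}).

Finally, suppose that $q$ violates (\ref{CO}), and fix $n$. Let $v$ stand for $\vbar_n(x)$ or $x^{-\kappa}$. It decreases continuously to zero as $x\to\infty$. For large $x$ we have $\bQ_n(x)=-R_n(x)$, and both $R_n(x)$ and $x^{-1/\gamma_1}$ are $o(\sqrt{v})$. So the numerator in (\ref{I1}) or (\ref{I2}) equals $|cB_n(v)+o(\sqrt{v})|$.

If $q(v)\geq\sqrt{v}$ near zero, the supremum is at least $c\limsup_{v\downarrow0}|B_n(v)|/q(v)$. By Blumenthal's zero--one law, this is a constant that does not depend on $n$, and it is positive because (\ref{CO}) fails. Otherwise $q(v_j)<\sqrt{v_j}$ for some $v_j\downarrow0$. The same law gives $\limsup_j|B_n(v_j)|/\sqrt{v_j}=\infty$ almost surely, so the supremum is infinite.

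\smallskip\noindent\emph{Proof of (ii).} Here $\theta=1/2$. For every fixed $A>1$, (\ref{pot}) gives
\[
\int_1^Ag_n^2\sim g_n^2(1)\log A,\qquad\int_{k/A}^kg_n^2\sim\int_k^{Ak}g_n^2\sim kg_n^2(k)\log A .
\]
Since $A$ is arbitrary,
\begin{equation}\label{crit}
g_n^2(1)+kg_n^2(k)=o(\sigma_n^2),\qquad\text{and hence}\qquad\int_{k/A}^{Ak}g_n^2=o(\sigma_n^2).
\end{equation}
Together with (\ref{kar}), this proves (a), $r_n=o(\sqrt{k})$ and the convergence of $v_n$. The approximation follows from (\ref{rvp}) and (\ref{gauss}). By (\ref{pot}), $\sigma_n^2=k^{1+o(1)}g_n^2(k)$. Under (\ref{EP}), $\sigma_n^2\sim kg_n^2(k)\log k$. These give the stated rates.

\smallskip\noindent\emph{Proof of (iii).} Here $1/2<\theta<1$. Put $f(t):=(1-\theta)t^{-\theta}$. By (\ref{pot}) and (\ref{kar}), $g_n/\mu_n\to f$ pointwise. This sequence is dominated by a multiple of $t^{-\theta-\epsilon}$ on $(0,1)$ and of $t^{-\theta+\epsilon}$ on $[1,Mk]$. Choose $\epsilon$ with $\theta+\epsilon<1$ and $\theta-\epsilon>1/2$. Dominated convergence gives $\|g_n/\mu_n-f\|_{Mk}\to0$. Thus $\sigma_n=O(\mu_n)$, so that (a) fails, and Lemma \ref{L3}(i) gives
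\[
\sup_{y\leq Mk}|P_n(y)/\mu_n-S_n(y)|\toP0 .
\]
The martingale $S_n(y)-S_n(1)$, $y\geq1$, is bounded in $L^2$, and its law does not depend on $n$. Hence $S_n(\infty)$ exists, and $\sup_{y\geq y'_n}|S_n(y)-S_n(\infty)|\toP0$ whenever $y'_n\to\infty$. Both approximations now follow, the first from (\ref{rvp}). Finally,
\[
\log\bE e^{-sS_n(\infty)}=\int_0^\infty\left(e^{-sf(t)}-1+sf(t)\right)dt,
\]
which equals (\ref{stable}), and $r_n\sim kg_n(k)/g_n(1)$ by (\ref{kar}). \hfill$\square$

\subsection{Proof of Corollary \ref{C1}}

The uniform second-order inequality \citep[Theorem 2.3.9]{dHF} and $\mathbf{A}(1/\Fb(Z_n))/\mathbf{A}_n\toP1$ give, for every $\epsilon>0$ and uniformly on $x\geq x_0$,
\begin{equation}\label{bias}
R_n(x)-x^{-1/\gamma_1}=\mathbf{A}_n\,x^{-1/\gamma_1}\left\{\frac{x^{\tau_1/\gamma_1}-1}{\gamma_1\tau_1}+\oP(1)x^{\epsilon}\right\}.
\end{equation}
After multiplication by $r_n$, the remainder is $\oP(1)x^{-1/\gamma_1+\epsilon}$. This is uniformly negligible and, by (\ref{size}), it remains so with the weights of case (i). \hfill$\square$

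\subsection{Proof of Theorem \ref{T4}}

In this proof, $\Fb_n(z)$ stands for $\sum_{X_i>z}\bF_n(X_i)/\rho_i$. The last assertion of Proposition \ref{P1} shows that the preceding proofs apply to this version. Then
\[
\widehat{\gamma}_1-\gamma_{1,n}=\int_1^\infty x^{-1}\bQ_n(x)\,dx .
\]
Potter's bounds give $\gamma_{1,n}\toP\gamma_1$, and integrating (\ref{bias}) gives the last assertion of the theorem.

In case (i), (\ref{I2}) with $\beta=1/4$ shows that $\sqrt{k}(\widehat{\gamma}_1-\gamma_{1,n})$ equals, up to $\oP(1)$,
\[
\int_1^\infty x^{-1}\Gamma_n(x)\,dx=c\int_0^1\left(\kappa^{-1}\log(1/v)-\gamma_1\right)dB_n(v).
\]
Its variance is $c^2(2\kappa^{-2}-2\gamma_1\kappa^{-1}+\gamma_1^2)$. This is the stated value, since $c^2=1/(1-\varrho^2)$ and $\kappa^{-1}=\gamma_1/(1-\varrho)$.

For the other two cases, (\ref{id}), (\ref{unif}) and $Z_n/a_k\toP1$ give
\[
\Fb_n(Z_n)(\widehat{\gamma}_1-\gamma_{1,n})=\int_{a_k}^\infty z^{-1}\Delta_n(z)\,dz+\OP(b_n).
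\]
Let $\widetilde{h}_n(t):=g_n(t)\log(a_t/a_k)$, which is nonnegative and nonincreasing on $(0,k)$. By Fubini's theorem,
\[
\int_{a_k}^\infty z^{-1}P_n(n\Fo(z))\,dz=\int_0^k\widetilde{h}_n\,d\tPi_n .
\]
Integrate the bound (\ref{exp1}) over $z>a_k$ against $dz/z$. The first term gives $\sum_{T_i<k}\delta_i\widetilde{h}_n(T_i)$, which is $\oP(\|\widetilde{h}_n\|_k)$ by the Cauchy--Schwarz inequality and Lemma \ref{L2}. The second gives $\OP(1)\Fb(a_k)(n^{-1/2}+b_n)$, which is $\oP(b_n)$ by (\ref{CS}).

Now put $h_n(t):=\gamma g_n(t)\log(k/t)$. Potter's bounds for $\mathbb{U}_F$ give
\[
|\log(a_t/a_k)-\gamma\log(k/t)|\leq o(1)\{1+\log(k/t)\},\qquad0<t<k,
\]
so that $\|\widetilde{h}_n-h_n\|_k=o(b_n+\|h_n\|_k)$. By Lemma \ref{L3}(i), we arrive at
\begin{equation}\label{hill}
(1+\oP(1))\Fb(a_k)(\widehat{\gamma}_1-\gamma_{1,n})=\int_0^kh_n\,d\tPi_n+\oP(\|h_n\|_k)+\OP(b_n).
\end{equation}

In case (ii), (\ref{pot}) gives $\int_0^1h_n=O(g_n(1)\log k)$. For every fixed $A>1$,
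\[
s_n^2\geq(\gamma^2+o(1))\,g_n^2(1)\log^2k\,\log A,\qquad s_n^2\geq(\gamma^2+o(1))\,\sigma_n^2\log^2A .
\]
The first bound comes from the integral over $[1,A]$, and the second from the integral over $[1,k/A]$ and (\ref{crit}). Hence $\int_0^1h_n=o(s_n)$ and $b_n=o(s_n)$. The normal limit follows from (\ref{hill}) and Lemma \ref{L3}(ii). Under (\ref{EP}), we have $s_n^2\sim\gamma^2kg_n^2(k)(\log^3k)/3$ and $\Fb(a_k)\sim2kg_n(k)$. Since $\gamma=\gamma_1/2$, this gives the variance $\gamma_1^2/48$.

In case (iii), the function
\[
\frac{h_n(t)}{\gamma\mu_n\log k}=\frac{g_n(t)}{\mu_n}\left(1-\frac{\log t}{\log k}\right)
\]
converges to $f(t)$. Dominated convergence, as in the proof of Theorem \ref{T3}(iii), shows that the $\|\cdot\|_k$-norm of the difference tends to zero. Since $b_n=O(\mu_n)$, the right side of (\ref{hill}) equals $\gamma\mu_n(\log k)\{S_n(\infty)+\oP(1)\}$, which proves (iii).

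In all cases, the norming sequence is at least a constant multiple of $r_n/\log k$, which tends to infinity. Consistency follows. \hfill$\square$

\bigskip\noindent\textbf{Concluding notes}\medskip

\noindent The slower rates for $\gamma_1\geq\gamma_2$ are caused by the few largest observations, which receive the largest weights $1/\rho_i$, and by the unobserved mass beyond them. These rates are exact for the product-limit process and for $\widehat{\gamma}_1$. We do not claim that they are the best possible among all estimators of $\gamma_1$.

Proposition \ref{P1} holds without tail conditions, so it can also be applied to other functionals of the tail of $\bF_n$, such as kernel estimators and goodness-of-fit statistics. The finite sample accuracy of the approximations, especially for $\gamma_1$ close to $\gamma_2$, has not been studied here.

\section{\textbf{Appendix}}

\begin{lemma}\label{L1}
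Assume (\ref{H}). For every $n$ and every $z$ with $\bF(z)>0$,
\[
\bE\sum_{X_i>z}\frac1{\rho_i}\leq\Lambda(z),\qquad\bE\sum_{X_i>z}\left(\frac{nC(X_i)}{\rho_i}-1\right)^2\leq4\Lambda(z).
\]
\end{lemma}

\begin{proof}
Given $X_i=s$, the rv $\rho_i-1$ is binomial with parameters $n-1$ and $C(s)$. Put $\lambda:=nC(s)$. Direct summation gives, conditionally on $X_i=s$,
\[
\bE\frac1{\rho_i}=\frac{1-(1-C(s))^n}{\lambda},\qquad\bE\frac1{\rho_i(\rho_i+1)\cdots(\rho_i+j-1)}\leq\lambda^{-j}.
\]
For $\rho\geq1$ we have
\[
\frac1{\rho^2}\leq\frac1{\rho(\rho+1)}+\frac3{\rho(\rho+1)(\rho+2)} .
\]
Therefore $\bE(\lambda/\rho_i-1)^2\leq3/\lambda+2e^{-\lambda}\leq4/\lambda$. It remains to integrate over $s>z$ with respect to $n\,dF(s)$.
\end{proof}

\begin{lemma}\label{L2}
Let the points $t_i>0$ satisfy $\#\{i:t_i\leq t\}\leq Kt$ for all $t>0$, and let $h\geq0$ be nonincreasing. Then, for all $y>0$,
\[
\sum_{t_i<y}h(t_i)\leq K\int_0^yh,\qquad\left(\sum_{t_i<y}h^2(t_i)\right)^{1/2}\leq2(K\vee1)\|h\|_y .
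\]
\end{lemma}

\begin{proof}
The set $\{t<y:h(t)>u\}$ is an interval with left endpoint zero, so it contains at most $K$ times its length in points. Integration over $u$ gives the first bound.

In the second sum, the points $t_i<1$ contribute at most $(K\int_0^{y\wedge1}h)^2$. If $y>1$, apply the first bound to $h^2(t\vee1)$ and use $h(1)\leq\int_0^1h$. The remaining points then contribute at most $K\{h^2(1)+\int_1^yh^2\}\leq K\|h\|_y^2$.
\end{proof}

\begin{lemma}\label{L3}
Let $\Pi$ be a Poisson process and $\tPi(t):=\Pi(t)-t$.

\noindent(i) For every $h$ with $\|h\|_y<\infty$, we have $\bE\sup_{s\leq y}|\int_0^sh\,d\tPi|\leq2\|h\|_y$.

\noindent(ii) Let $h_n\geq0$ be nonincreasing on $(0,k_n)$, with $k_n>1$ and $\|h_n\|_{k_n}=1$. Put $I_n:=\int_0^{k_n}h_n\,d\tPi$. If $\int_0^1h_n\to0$, then $I_n\toD\mathcal{N}(0,1)$. Conversely, if $I_n\toD\mathcal{N}(0,\sigma^2)$ for some $\sigma\geq0$, then $\int_0^1h_n\to0$, and hence $\sigma=1$.
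\end{lemma}

\begin{proof}
(i) Use the total variation bound on $(0,1)$ and Doob's $L^2$ inequality on $[1,y)$.

(ii) Suppose that $\int_0^1h_n\to0$. By (i), the integral over $(0,1)$ is negligible. On $[1,k_n)$ we have $h_n\leq\int_0^1h_n\to0$, while $\int_1^{k_n}h_n^2\to1$. The logarithm of the characteristic function of the remaining integral is
\[
\int_1^{k_n}(e^{iuh_n}-1-iuh_n)\,dt\to-u^2/2 .
\]

For the converse, put $\psi(x):=e^{-x}-1+x$, so that $0\leq\psi(x)\leq\min(x,x^2/2)$ for $x\geq0$. For every $s>0$,
\[
\log\bE e^{-sI_n}=\int_0^{k_n}\psi(sh_n)\,dt\leq s+s^2/2 .
\]
Hence each sequence $e^{-sI_n}$ is uniformly integrable, and $\int_0^{k_n}\psi(sh_n)\to\sigma^2s^2/2$. The function
\[
\chi(x):=4\psi(x)-\psi(2x)=2\int_0^x(1-e^{-u})^2du
\]
is convex and strictly increasing on $[0,\infty)$, with $\chi(0)=0$. Taking $s=1$ and $s=2$, we get $\int_0^{k_n}\chi(h_n)\to0$. By Jensen's inequality, $\chi(\int_0^1h_n)\leq\int_0^1\chi(h_n)\to0$, and so $\int_0^1h_n\to0$.
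\end{proof}

\end{document}
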